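\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thm}[lemma]{Theorem}

\DeclareFontEncoding{OT2}{}{}
\newcommand{\textcyr}[1]{{\fontencoding{OT2}\fontfamily{wncyr}\fontseries{m}\fontshape{n}\selectfont #1}}
\newcommand{\Sha}{{\mbox{\textcyr{Sh}}}}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\GG}{\mathcal G}
\newcommand{\LL}{\mathcal L}
\newcommand{\UU}{\mathcal U}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\Rb}{\overline R}
\newcommand{\ra}{\rightarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sel}{\operatorname{Sel}}
\newcommand{\Ram}{\operatorname{Ram}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Mat}{\operatorname{Mat}}
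\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Hrel}{H^1_{\mathrm{rel}}}
\newcommand{\Htr}{H^1_{\mathrm{tr}}}

\title{Prescribed Shafarevich-Tate groups in extensions of prime degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a nonzero abelian variety over a global field $K$, and let $p$ be a prime other than the characteristic. We prove that every finite abelian $p$-group $H$ is a direct summand of the $p$-primary Shafarevich-Tate group of $A/L$ for infinitely many cyclic extensions $L/K$ of degree $p$. The $p$-rank of the complement and the rank of $A(L)$ are bounded in terms of $A/K$, $p$ and the exponent of $H$. For $p=2$ the same holds for the quadratic twists of $A$. Both results follow from the fact that hermitian matrices over a group ring can be realized, up to an error of bounded rank, as the matrices which govern the Selmer groups of a twist.
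\end{abstract}

\maketitle

\section{Introduction}
\noindent
This paper shows that one extension of degree $p$ is enough to give the $p$-part of a Shafarevich-Tate group any structure we please, up to a bounded error. For an abelian variety $A/K$ and a cyclic extension $L/K$ of degree $p$, write $A^L$ for the kernel of the trace $\Res_{L/K}A \ra A$. When $p=2$ this is the quadratic twist of $A$ by $L$.

\begin{thm}\label{main}
Let $A$ be a nonzero abelian variety over a global field $K$, let $p \neq \operatorname{char} K$ be a prime, and let $k \geq 1$. There is a constant $C = C(A/K,p,k)$ such that the following hold for every finite abelian group $H$ killed by $p^k$.

\noindent
a) There are infinitely many cyclic extensions $L/K$ of degree $p$ for which
\[ \Sha(A/L)[p^\infty] \cong H \oplus H' \quad\text{with}\quad \dim_{\F_p} H'[p] + \rank A(L) \leq C. \]
b) There are infinitely many cyclic extensions $L/K$ of degree $p$ for which
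\[ \Sha(A^L/K)[p^\infty] \cong H \oplus H' \quad\text{with}\quad \dim_{\F_p} H'[p] + \rank A^L(K) \leq C. \]
\end{thm}
\noindent
Nothing is assumed about the Galois module $A[p]$, the endomorphisms or polarizations of $A$, or the finiteness of $\Sha$. Treating several primes together gives a statement for other Galois groups.

\begin{cor}\label{nilp}
Let $A$ be a nonzero abelian variety over a global field $K$, and let $\Gamma \neq 1$ be a finite nilpotent group of order not divisible by $\operatorname{char} K$. Let $H$ be a finite abelian group such that each prime dividing $\# H$ divides $\#\Gamma$. Then $H$ embeds in $\Sha(A/L)$ for infinitely many Galois extensions $L/K$ with group $\Gamma$.
\end{cor}
\noindent
Clark \cite{Clark} proved that $\Sha(E/L)[p]$ is unbounded in extensions of degree $p$ when $E$ is an elliptic curve over a number field with all its $p$-torsion rational. Clark and Sharif \cite{CS} removed the torsion hypothesis, Creutz \cite{Creutz} treated principally polarized abelian varieties in degree $O(p)$, and \v{C}esnavi\v{c}ius \cite{Ces} proved the analogue for $p$-Selmer groups in cyclic extensions. Ouyang and Xie \cite{OX} then showed, for all $A \neq 0$ and all $n > 1$ not divisible by the characteristic, that the $n$-rank of $\Sha(A/L)$ is unbounded in cyclic extensions of degree $n$. Their theorem produces $(\Z/p^k\Z)^r$ in degree $p^k$. Theorem \ref{main} produces it in degree $p$ for every $k$, and also controls the rest of the group and the Mordell-Weil rank.

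As for twists, Kim and Yu \cite{KY} recently obtained summands $(\Z/2\Z)^{2n}$, with bounded rank, for quadratic twists of elliptic curves over number fields and of certain abelian varieties with rational $2$-torsion. Smith \cite{Smith2} determines the whole distribution of $p^\infty$-Selmer groups in degree $p$ twist families, under hypotheses on the Galois module. Xu \cite{Xu} prescribes the $3$-primary part of $\Sha$ exactly for cubic twists of $y^2+y=x^3$ over $\Q(\sqrt{-3})$, and obtains unbounded exponent for that curve in cubic extensions. Where these results apply they are more precise than ours.
\\ \\
Theorem \ref{main} comes from a result in which no abelian variety appears. To state it, let $\zeta$ be a primitive $p$th root of unity in $\mathbb C$, and put $\OO = \Z[\zeta]$ and $\pi = \zeta-1$. Fix an integer $N \geq 2$ and a finite Galois extension $F/K$ containing $\mu_{p^{N+1}}$, with group $G$. Fix a nonempty finite set $S$ of places of $K$ which contains the Archimedean places, the places over $p$ and the places ramified in $F$. We take $S$ so large that $F$ has no unramified cyclic extension of degree $p$ in which all places over $S$ split. A place of $K$ is called \textbf{split} if it lies outside $S$ and splits completely in $F$.

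Let $R = (\OO/p^N)[G]$, and let $\kappa: G \ra (\Z/p^N\Z)^\times$ be the cyclotomic character. The ring $R$ has an anti-involution given by
\[ \zeta^* = \zeta^{-1}, \qquad g^* = \kappa(g)g^{-1} \quad (g \in G). \]
We extend it to matrices as the conjugate transpose. Given a finite left $R$-module $T$ and a character $\chi: G_K \ra \langle\zeta\rangle$ of the absolute Galois group, let $T^\chi$ be $T$ with $g \in G_K$ acting as $\chi(g)\bar g$, where $\bar g$ is the image of $g$ in $G$. Let $\Ram\chi$ be the set of places at which $\chi$ ramifies. We write $\Hrel(T^\chi)$ for the group of classes in $H^1(K,T^\chi)$ which are unramified outside $S \cup \Ram\chi$. We write $\Htr(T^\chi)$ for the subgroup of classes which vanish on $G_v \cap \ker\chi$ for every $v \in \Ram\chi$, where $G_v$ is a decomposition group.

A quantity is \textbf{bounded} if it is bounded in terms of $F/K$, $S$, $p^N$ and the order of the module $T$ under discussion. We write $x \asymp y$ if $x/y$ and $y/x$ are bounded. In particular, the implied constants below do not depend on $r$, $s$ or $M$.

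\begin{thm}\label{matrix}
Let $r \geq 1$ and $s \geq 0$, and let $M \in \pi\Mat_r(R)$ satisfy $M^* = M$. There are infinitely many characters $\chi: G_K \ra \langle\zeta\rangle$, trivial on $G_v$ for $v \in S$ and ramified only at split places, such that for every finite $R$-module $T$,
\[ \#\Htr(T^\chi) \asymp \#\ker(M \mid T^r), \qquad \#\Hrel(T^\chi) \asymp \#\ker(\pi M \mid T^r) \cdot (\# T[\pi])^s. \]
\end{thm}
\noindent
Section 2 derives Theorem \ref{main} and Corollary \ref{nilp} from Theorem \ref{matrix}. In Section 3 we attach a matrix to each twist and compute its first variation when one more place ramifies. Section 4 proves Theorem \ref{matrix} by correcting this matrix one power of $\pi$ at a time. The terms of higher order are beyond our control, and we cancel them by combining Ramsey's theorem with a version of Prouhet's construction of equal power sums. The essential point is that the number of places used in the correction is independent of $r$. Section 5 records some consequences and the cases left open.
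\\ \\
Sources of ideas: The principle that higher Selmer groups vary polynomially with the twisting character, and the use of Ramsey-type arguments to exploit it, come from Smith's work; see \cite{Smith2}. Proposition \ref{var} adapts the cochain computation of \cite[Theorem 3.2]{Smith1}, which is also used in \cite{Morgan} and \cite{KY}. Our matrices are given by Fox derivatives \cite{Fox}; a similar matrix, with varying exponents at auxiliary primes, appears in \cite{Xu}. Lemma \ref{neu} is modelled on Neukirch's pigeonhole argument for embedding problems \cite[Chapter IX]{NSW}, and $\Htr$ uses the transverse local condition of Mazur and Rubin \cite{MR}.

\section{Theorem \ref{matrix} implies Theorem \ref{main}}
\noindent
Put $N = k+1$. Let $F$ be any finite Galois extension of $K$ containing $K(A[p^{N+1}],\mu_{p^{N+1}})$, and let $S$ be any set as above which also contains the places of bad reduction of $A$. For $0 \leq j \leq N$ let $T_j$ be the $R$-module $A[p^j] \otimes \OO$. In this section bounds may also depend on $A$.

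Let $\chi \neq 1$ be trivial at $S$ and ramified only at split places, and let $L$ be the field it cuts out. We claim that
\begin{equation}\label{compare}
\#\Sel_{p^j}(A/L) \asymp \#\Hrel(T_j^\chi), \qquad \#\Sel_{p^j}(A^L/K) \asymp \#\Htr(T_j^\chi).
\end{equation}
The augmentation ideal of $\Z[\Gal(L/K)]$ is isomorphic to $\OO$ with action $\chi$. So $A^L[p^j] \cong T_j^\chi$, and Shapiro's lemma gives an exact sequence
\[ A[p^j](K) \ra H^1(K,T_j^\chi) \stackrel{\iota}{\ra} H^1(L,A[p^j]) \stackrel{\mathrm{cor}}{\longrightarrow} H^1(K,A[p^j]). \]
Let $V \subseteq H^1(L,A[p^j])$ be the group of classes unramified outside $S$. It contains $\Sel_{p^j}(A/L)$, and the index is bounded because the places of $S$ split in $L$.

At a place outside $S \cup \Ram\chi$, a class is unramified if and only if its image under $\iota$ is. At $v \in \Ram\chi$, a cocycle with values in $T_j^\chi$ maps the inertia group $I_v$ onto a cyclic subgroup of $T_j \rtimes \langle\zeta\rangle$ generated by some $(t,\zeta)$. This element has order $p$, so the cocycle vanishes on $I_v \cap G_L$. Hence $\iota^{-1}(V) = \Hrel(T_j^\chi)$. The kernel of $\iota$ has bounded order. So does $\mathrm{cor}(V)$, which consists of classes unramified outside $S$. This proves the first half of (\ref{compare}).

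For the second half it is enough to show that the local conditions agree outside $S$, and this is clear away from $\Ram\chi$. Let $v \in \Ram\chi$. As $v \nmid p$, the group $A^L(K_v)/p^j$ is generated by $p$-power torsion points and has order $\#A^L(K_v)[p^j] = \#T_j[\pi]$. These points are fixed by inertia, so they are killed by $\pi$. Their $p^j$-division points therefore lie in $A^L[p^{N+1}]$, on which $G_v \cap \ker\chi$ acts trivially. Thus the Kummer image lies in the kernel of restriction to $G_v \cap \ker\chi$. That kernel is $H^1(\langle\zeta\rangle,T_j) = T_j/\pi T_j$, which has the same order. This proves (\ref{compare}).
\\ \\
Now let $n_1,\ldots,n_k \geq 0$. Let $M$ be block diagonal, with one $1 \times 1$ zero block and, for $1 \leq m \leq k$, with $n_m$ blocks
\[ \begin{pmatrix} 0 & \beta_m \\ \beta_m^* & 0 \end{pmatrix}. \]
For part b) take $\beta_m = p^m$ and $s=0$. For part a) take $\beta_m = \pi^{m(p-1)-1}$ and $s=0$, except that if $p=2$ we omit the blocks with $m=1$ and take $s = 2n_1$. Let $\chi \neq 1$ be any of the characters given by Theorem \ref{matrix}, and let $\mathcal S$ be the $p^\infty$-Selmer group of $A/L$ in part a), or of $A^L/K$ in part b).

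The $p^j$-Selmer group maps onto $\mathcal S[p^j]$ with kernel of bounded order. So, with $d = 4(p-1)\dim A$, Theorem \ref{matrix} and (\ref{compare}) give
\[ s_j := \log_p \#\mathcal S[p^j] = d\sum_{m=1}^k n_m \min(j,m) + O(1) \qquad (0 \leq j \leq k+1). \]
Write $\mathcal S \cong (\Q_p/\Z_p)^\rho \oplus \bigoplus_m (\Z/p^m\Z)^{h_m}$. Then
\[ h_m = 2s_m - s_{m-1} - s_{m+1} \quad (m \leq k), \qquad \rho + \sum_{m>k} h_m = s_{k+1}-s_k. \]
Hence there is a constant $C_1$, independent of the $n_m$, such that $|h_m - dn_m| \leq C_1$ for $m \leq k$ and $\rho + \sum_{m>k}h_m \leq C_1$. The Mordell-Weil rank $\rho'$ is at most $\rho$, and the $p$-primary Shafarevich-Tate group is
\[ (\Q_p/\Z_p)^{\rho-\rho'} \oplus \bigoplus_m (\Z/p^m\Z)^{h_m}. \]
Take for $n_m$ the least integer such that $dn_m - C_1$ is at least the multiplicity of $\Z/p^m\Z$ in $H$. Theorem \ref{main} follows. \qed
\\ \\
Proof of Corollary \ref{nilp}: Let $p$ divide $\#\Gamma$, and let $\Gamma_p$ be the Sylow $p$-subgroup, of order $p^b$. Choose $\Gamma_p' \lhd \Gamma_p$ of index $p$ and $\gamma \in \Gamma_p \setminus \Gamma_p'$, of order $pm$ say.

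By the Grunwald-Wang theorem, the elements of $K^\times$ which are everywhere locally $m$th powers fall into finitely many classes modulo $K^{\times m}$. Let $\alpha_i$ be representatives. In the proof just given, enlarge $F$ to contain $\mu_{pm}$ and the $pm$th roots of the $\alpha_i$, and enlarge $S$ so that the $\alpha_i$ are $S$-units.

Viewed as an id\`ele class character, $\chi$ then kills the $m$-torsion of the id\`ele class group. Indeed, an $m$-torsion class is represented by an id\`ele $c$ with $c^m = \alpha_i$ for some $i$. The component $c_v$ is a unit for $v \notin S$ and a $p$th power for $v$ split, and $\chi$ is trivial at $S$. By Pontrjagin duality $\chi$ is the $m$th power of a character. So the field $L_p$ cut out by $\chi$ lies in a cyclic extension of degree $pm$, whose group we identify with $\langle\gamma\rangle$.

By Shafarevich's theorem, a split embedding problem with finite nilpotent kernel over a global field has a proper solution \cite[IX, \S 6]{NSW}. Apply this to $\Gamma_p' \rtimes \langle\gamma\rangle \ra \langle\gamma\rangle$ and pass to the quotient $\Gamma_p$. We obtain a $\Gamma_p$-extension containing $L_p$. Let $L$ be the compositum of these extensions over all $p$ dividing $\#\Gamma$. It has group $\Gamma$, and there are infinitely many such $L$ because there are infinitely many $L_p$.

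Finally, suppose that $H[p^\infty]$ embeds in $(\Z/p^k\Z)^r$. We may choose $L_p$ so that $\Sha(A/L_p)$ contains $(\Z/p^{k+b}\Z)^r$. The kernel of restriction to $L$ on this subgroup is killed by $p^b$. Its image thus has $(\Z/p^k\Z)^r$ as a quotient, and hence as a subgroup. \qed

\section{On the matrix of a twist}
\noindent
We keep the notation of Theorem \ref{matrix}, and put $\Rb = R/\pi R = \F_p[G]$. All cochains are continuous, and ``generate'' means ``generate topologically.''

\subsection{Split places and duality}
For a finite set $\Sigma \supseteq S$, let $\GG_\Sigma$ be the Galois group over $K$ of the maximal pro-$p$ extension of $F$ unramified outside $\Sigma$. It is finitely generated, since $p \neq \operatorname{char}K$. If $T$ is a finite $\GG_\Sigma$-module of $p$-power order, then a cocycle $G_K \ra T$ is unramified outside $\Sigma$ if and only if it factors through $\GG_\Sigma$. Fix once and for all elements $\gamma_1,\ldots,\gamma_c$ of $G_K$ whose images generate $\GG_S$.

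For a finite abelian group $U$ killed by $p^N$, put $U(1) = U \otimes \mu_{p^N}$, with $G_K$ acting on the second factor only. Class field theory gives maps $\inv_v: H^2(G_v,U(1)) \ra U$, functorial in $U$. The invariants of a global class sum to zero, and a global class is zero if all its invariants are.

Let $v$ be split. Choose a Frobenius lift $\sigma_v \in G_v$ and an element $\tau_v \in I_v$ generating the pro-$p$ part of tame inertia. These generate the maximal pro-$p$ quotient of $G_v$, and their values under a homomorphism $G_v \ra \Z/p^{N+1}\Z$ can be prescribed freely. The cup product on $\Hom(G_v,\Z/p^N\Z)$ is perfect, and it is alternating because $-1$ is a $p^N$th power in $K_v$. After replacing $\tau_v$ by a power prime to $p$, we therefore have
\begin{equation}\label{local}
\inv_v(a \cup b) = a(\tau_v)\cdot b(\sigma_v) - a(\sigma_v)\cdot b(\tau_v)
\end{equation}
whenever $a,b$ are cocycles with values in a trivial $G_v$-module $T$ killed by $p^N$, and the dot is a pairing $T \times T \ra U(1)$. The formula is unchanged if $\sigma_v$ is replaced by $\sigma_v\tau_v$. Our basic pairing is $u \cdot u' = u^*u'$. It is $G_K$-equivariant as a map $R^\chi \times R^\chi \ra R(1)$ for every $\chi$, and as a map $\Rb \times \Rb \ra \Rb(1)$.

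We choose $G_v$ within its conjugacy class at the moment when $v$ enters the construction. Chebotarev's theorem then says that, for $g \in G_F$ and an open normal subgroup $\UU$ of $G_K$, there are infinitely many split $v$ with $\sigma_v \in g\UU$ and $I_v \subseteq \UU$.

We use two forms of global duality; see \cite[(8.6.10), (8.7.9)]{NSW} and \cite[Theorem 2.3.4]{MR}. Let $T$ be a finite $G_K$-module of $p$-power order, with Cartier dual $T^\vee$. Let $\LL \subseteq \LL'$ be Selmer structures on $T$, that is, families of subgroups of the $H^1(G_v,T)$ which equal the unramified subgroup for almost all $v$. Then:
\begin{itemize}
\item[(PT)] the image of $H^1_{\LL'}(K,T)$ in $\bigoplus_v \LL'_v/\LL_v$ is the annihilator of $H^1_{\LL^\perp}(K,T^\vee)$;
\item[(GW)] $\displaystyle \frac{\#H^1_{\LL}(K,T)}{\#H^1_{\LL^\perp}(K,T^\vee)} = \frac{\#H^0(K,T)}{\#H^0(K,T^\vee)} \prod_v \frac{\#\LL_v}{\#H^0(G_v,T)}$.
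\end{itemize}

\begin{lemma}\label{char}
Let $\Sigma \supseteq S$ be finite, let $Q' \subseteq \Sigma$ be a possibly empty set of split places, let $\theta \in [G_F,G_F]$, and let $\UU$ be an open normal subgroup of $G_K$. There are a split place $\ell \notin \Sigma$, with $I_\ell \subseteq \UU$ and $\sigma_\ell \in \theta(\prod_{q \in Q'}\sigma_q)^{-1}\UU$, and a homomorphism $\psi: G_K \ra \Z/p^N\Z$ with the following properties. It is unramified outside $Q' \cup \{\ell\}$ and trivial on $G_v$ for $v \in \Sigma \setminus Q'$, and
\[ \psi(\tau_\ell) = 1, \qquad \psi(\tau_q) = 1, \quad \psi(\sigma_q) = 0 \quad (q \in Q'). \]
\end{lemma}
\noindent
Proof: The classes $\xi \in H^1(K,\mu_{p^N})$ unramified outside $\Sigma$ are finite in number, and they restrict to homomorphisms on $G_F$. Shrink $\UU$ so that it lies in $G_F$ and in all their kernels, and choose $\ell$ by Chebotarev's theorem. Apply (PT) to $\Z/p^N\Z$, with $\LL_v = 0$ on $\Sigma$, with $\LL'_v$ the full group on $\Sigma \cup \{\ell\}$, and with unramified conditions elsewhere. By (\ref{local}), $\psi$ exists if $\xi(\sigma_\ell) + \sum_{q \in Q'}\xi(\sigma_q) = 0$ for all $\xi$. This sum is $\xi(\theta) = 0$. \qed

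\begin{lemma}\label{neu}
For $n \geq 1$ there are distinct split places $q_0,\ldots,q_n$, outside any given finite set, and cocycles $b_1,\ldots,b_n: G_K \ra \Rb$ with the following properties. Each $b_i$ is unramified outside $S \cup \{q_0,\ldots,q_n\}$, has trivial class at every $v \in S$, vanishes at $\gamma_1,\ldots,\gamma_c$, and satisfies
\[ b_i(\sigma_{q_j}) = 0, \qquad b_i(\tau_{q_j}) = \delta_{ij} - \delta_{0j} \qquad (0 \leq j \leq n). \]
\end{lemma}
\noindent
Proof: We have $\Rb^\vee \cong \Rb$ and $H^1(K,\Rb) = \Hom(G_F,\F_p)$. By the choice of $S$, no nonzero class is trivial at $S$ and unramified elsewhere. So (PT) gives, for every split $q$, a cocycle $a_q: G_K \ra \Rb$ which is unramified outside $S \cup \{q\}$ and has $a_q(\tau_q) = 1$.

Since $a_q(g\tau_{q'}g^{-1}) = \delta_{qq'}\bar g$, any $m$ of these cocycles define a surjective homomorphism $G_F \ra \Rb^m$. By Chebotarev's theorem we can thus choose an infinite sequence of split places such that $a_q(\sigma_{q'}) = a_q(\sigma_q)$ whenever $q$ precedes $q'$. Pass to an infinite subsequence on which $u = a_q(\sigma_q)$, the values $a_q(\gamma_1),\ldots,a_q(\gamma_c)$, and the classes of $a_q$ at the places of $S$ are all constant. Then $\beta = \sum_{v \in S}\inv_v(a_q \cup a_{q'})$ is the same for all $q,q'$ in the subsequence, equal or not.

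Let $q$ precede $q'$. Summing the invariants of $a_q \cup a_q$ and of $a_q \cup a_{q'}$ gives
\[ \beta + u - u^* = 0, \qquad \beta + a_{q'}(\sigma_q) - u^* = 0. \]
So $a_{q'}(\sigma_q) = u$ as well. Take $q_0,\ldots,q_n$ in the subsequence and put $b_i = a_{q_i} - a_{q_0}$. \qed

\subsection{Coordinates on cocycles}
Let $r,s$ be as in Theorem \ref{matrix}. Apply Lemma \ref{neu} with $n = r+s$, and put
\[ Q = \{q_0,\ldots,q_n\}, \qquad \gamma_0 = \tau_{q_0}\tau_{q_1}\cdots\tau_{q_n}, \]
so that $b_i(\gamma_0) = 0$. For $j > r$, replace $\sigma_{q_j}$ by $\sigma_{q_j}\tau_{q_j}$. By Chebotarev's theorem, choose a set $W = \{w_1,\ldots,w_r\}$ of new split places with $b_i(\sigma_{w_j}) = b_i(\tau_{q_j})$ for all $i$. Put $\phi_j = \sigma_{w_j}$ for $j \leq r$ and $\phi_j = \sigma_{q_j}$ for $j > r$. Then
\[ b_i(\phi_j) = \delta_{ij} \quad (1 \leq i,j \leq n), \qquad b_i(\sigma_q) = 0 \quad (i \leq r,\ q \in Q). \]
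Lemma \ref{char} with $Q' = Q$ gives a further split place $\ell_0$ and a character $\chi_0 = \zeta^\psi$. This character is ramified exactly at $Q \cup \{\ell_0\}$, is trivial on $G_v$ for $v \in S \cup W$, and has $\chi_0(\tau_q) = \zeta$ and $\chi_0(\sigma_q) = 1$ for $q \in Q$.

From now on $Y$ denotes a finite set of split places disjoint from $Q \cup W$, and $\GG(Y) = \GG_{S \cup Q \cup W \cup Y}$.

\begin{lemma}\label{gen}
The group $\GG(Y)$ is generated by $\gamma_0,\ldots,\gamma_c$ and the $\tau_\ell$ for $\ell \in Y$, together with either of the following families:

\noindent
a) $\phi_1,\ldots,\phi_n$ and the $\tau_w$ for $w \in W$;

\noindent
b) the $\sigma_v$ for $v \in Q \cup W$.
\end{lemma}
\noindent
Proof: Let $\mathcal P$ be the kernel of $\GG(Y) \ra G$, and let $\mathcal H$ be a proper closed subgroup of $\GG(Y)$ which maps onto $G$. The product $\mathcal P_1$ of $\mathcal H \cap \mathcal P$ with the Frattini subgroup of $\mathcal P$ is a proper open subgroup of $\mathcal P$. It is normal in $\GG(Y) = \mathcal H\mathcal P$, and the image of $\mathcal H$ in $\GG(Y)/\mathcal P_1$ is a complement to the $\F_p[G]$-module $\mathcal P/\mathcal P_1$. So there is a surjective cocycle $\GG(Y) \ra \mathcal P/\mathcal P_1$ vanishing on $\mathcal H$. Every nonzero finite $\F_p[G]$-module has a nonzero homomorphism to $\Rb$. It therefore suffices to show that a cocycle $a: \GG(Y) \ra \Rb$ vanishing on the proposed generators is zero.

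a) The cocycle $a - \sum_{i=1}^n b_i\,a(\tau_{q_i})$ vanishes at $\tau_{q_1},\ldots,\tau_{q_n}$ and $\gamma_0$, hence at $\tau_{q_0}$. It also vanishes at $\tau_v$ for $v \in W \cup Y$, so it factors through $\GG_S$. As it vanishes at $\gamma_1,\ldots,\gamma_c$, it is zero. Evaluating at $\phi_i$ gives $a(\tau_{q_i}) = 0$, so $a=0$.

b) Let $i \leq r$. By (\ref{local}) and the properties of $b_i$, the only invariant of $a \cup b_i$ which can be nonzero is the one at $w_i$, and it equals $a(\tau_{w_i})^*$. So $a(\tau_{w_i}) = 0$, and part a) applies. \qed
\\ \\
Call $T$ \textbf{admissible for} $Y$ if it is a finite $\OO/p^N$-module with an $\OO$-linear action of $\GG(Y)$, such that $G_v$ acts by the scalars $\chi_0$ for all $v \in Q \cup W$. Let $Z^+(T,Y)$ be the group of cocycles $\GG(Y) \ra T$ which vanish at $\gamma_0,\ldots,\gamma_c$ and at $\tau_\ell$ for $\ell \in Y$, and whose classes are trivial at all $v \in S \cup Y$. Let $Z(T,Y)$ be the subgroup of cocycles which also vanish at $\sigma_q$ for all $q \in Q$. To any cocycle $a$ we attach the column vectors
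\[ x(a) = (a(\tau_{w_i}))_i \in T^r, \qquad y(a) = (a(\sigma_{w_i}))_i \in T^r. \]

\begin{lemma}\label{count}
Let $T$ be admissible for $Y$, and let $q \in Q$.

\noindent
a) Every cocycle $a: G_q \ra T$ has $\pi a(\sigma_q) = 0$. Moreover $a(\sigma_q) = 0$ if and only if $a$ vanishes on $G_q \cap \ker\chi_0$.

\noindent
b) If $a(\sigma_q) = b(\sigma_q) = 0$, then $\inv_q(a \cup b) = 0$ for every equivariant pairing $T \times T \ra U(1)$.

\noindent
c) The map $y: Z(T,Y) \ra T^r$ is injective. If $\#Y$ is bounded, then its image has bounded index, and $(\#T)^r(\#T[\pi])^n/\#Z^+(T,Y)$ is bounded.
\end{lemma}
\noindent
Proof: a) Consider the homomorphism $(a,\chi_0): G_q \ra T \rtimes \langle\zeta\rangle$. The image of $\tau_q$ has order $p$. It commutes with the image $(a(\sigma_q),1)$ of $\sigma_q$, because the norm of $q$ is $1$ modulo $p$. This says that $\pi a(\sigma_q) = 0$. If $a(\sigma_q) = 0$, the whole image has order $p$, so the homomorphism factors through $\chi_0$. The converse is clear.

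b) By a), the cup product is inflated from $H^2(\Z/p\Z,U) = U/pU$. The map $G_q \ra \Z/p\Z$ factors through $\Z/p^{N+1}\Z$. Inflation to that group is induced by multiplication by $p^N$ on $U$, so it is zero.

c) Injectivity follows from Lemma \ref{gen}b). Apply (GW) with $\LL_v = 0$ on $S \cup Y$, the full group on $W$, the condition $a(\sigma_q) = 0$ on $Q$, and unramified conditions elsewhere. Each $w \in W$ contributes a factor $\#T$. Each $q \in Q$ contributes $\#(T/\pi T)/\#T[\pi] = 1$. So the Selmer group has order at least $(\#T)^{r-1-\#S-\#Y}$. Imposing the $c+1+\#Y$ remaining vanishing conditions on its cocycles gives
\[ \#Z(T,Y) \geq (\#T)^{r-c-2-\#S-2\#Y}. \]
For $Z^+$ we take the full group at each $q \in Q$. By the local Euler characteristic formula and local duality, the factor at $q$ becomes $\#H^2(G_q,T) = \#T[\pi]$. \qed

\begin{lemma}\label{fox}
Let $\Delta$ be a finite quotient of $\GG(Y)$. There is a matrix $\mathbf D \in \Mat_r(\Z[\Delta])$ with the following property. Let $T$ be a $\Delta$-module killed by $p^N$, and let $a: \GG(Y) \ra T$ be a cocycle vanishing at $\gamma_0,\ldots,\gamma_c$, at $\tau_\ell$ for $\ell \in Y$, and at $\sigma_q$ for $q \in Q$. Then $x(a) = \mathbf D\,y(a)$.
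\end{lemma}
\noindent
Proof: Let $\mathcal N$ be the kernel of $\GG(Y) \ra \Delta$. All such cocycles factor through the quotient of $\GG(Y)$ by the closure of $\mathcal N^{p^N}[\mathcal N,\mathcal N]$. This quotient is finite, so in it we can write $\tau_{w_i} = g_1\cdots g_m$ with each $g_k$ one of the generators of Lemma \ref{gen}b). Then $a(\tau_{w_i}) = \sum_k g_1\cdots g_{k-1}\,a(g_k)$, and only the generators $\sigma_{w_j}$ contribute. \qed
\\ \\
Notice that the same $\mathbf D$ serves for the elements of $Z(T,Y')$ whenever $Y' \subseteq Y$ and $T$ is a $\Delta$-module admissible for $Y'$.

\subsection{The first variation}
Given a homomorphism $\psi: G_K \ra \Z/p^N\Z$, let $T[\eps] = T \oplus \eps T$, where $\eps^2 = 0$, and let $g$ act on it as $(1+\eps\psi(g))g$.

By a \textbf{test} we mean a module $T$ admissible for some $Y$, an equivariant pairing $T \times T \ra U(1)$, and two cocycles $a,b \in Z(T,Y)$ such that $\inv_w(a \cup b) = 0$ for every $w \in W$. We write $[g,h] = ghg^{-1}h^{-1}$.

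\begin{prop}\label{var}
Suppose given finitely many tests, a finite set $\Sigma$ containing $S \cup Q \cup W$ and the sets $Y$ of all the tests, and finitely many pairs $(g_k,h_k)$ of conjugates of elements $\sigma_w$ with $w \in W$. There are a split place $\ell \notin \Sigma$ and a homomorphism $\psi: G_K \ra \Z/p^N\Z$, ramified only at $\ell$, trivial on $G_v$ for $v \in \Sigma$, and with $\psi(\tau_\ell) = 1$, for which the following holds. For each of the tests, and each lift $a + \eps a' \in Z(T[\eps],Y \cup \{\ell\})$ of $a$ with $y(a') = 0$,
\[ \sum_{w \in W} a'(\tau_w)\cdot b(\sigma_w) = \sum_k \bigl( a(h_k)\cdot b(g_k) - a(g_k)\cdot b(h_k) \bigr). \]
\end{prop}
\noindent
Proof: For each test, all invariants of $a \cup b$ vanish, by Lemma \ref{count}b) and the definitions. Choose a cochain $f: G_K \ra U(1)$ with $df = a \cup b$. The elements $g_k,h_k$ lie in the subgroup of $G_F$ which acts trivially on $T$. On that subgroup $a$ and $b$ are homomorphisms, and
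\[ f(gh) = f(g) + f(h) - a(g)\cdot b(h). \]
It follows that $f([g,h]) = f(gh) - f(hg) = a(h)\cdot b(g) - a(g)\cdot b(h)$, and that $f$ is additive on products of commutators. Put $\theta = \prod_k [g_k,h_k]$. Then $a(\theta) = b(\theta) = 0$, and the right side of the asserted formula is $f(\theta)$.

Choose an open normal subgroup $\UU \subseteq G_F$ of $G_K$ such that, for all the tests, $a$, $b$, $f$ and the action on $T$ factor through $G_K/\UU$. Enlarge $\Sigma$ to contain the places ramified in $G_K/\UU$. Take $\ell$ and $\psi$ from Lemma \ref{char} with $Q' = \emptyset$.

The cocycle condition for $a+\eps a'$ says that $da' = -\psi \cup a$. So
\[ \omega = a' \cup b - \psi \cup f \]
is a $2$-cocycle with values in $U(1)$. We compute its invariants. Outside $\Sigma \cup \{\ell\}$ it is inflated from $G_v/I_v$, so the invariant is zero. For $v \in \Sigma$ the character $\psi$ vanishes on $G_v$, so there $a'$ is a cocycle and $\omega = a' \cup b$. The invariant is then zero at $S \cup Y$, where the class of $b$ is trivial. It is zero at $Q$ by Lemma \ref{count}b), and it is $a'(\tau_w)\cdot b(\sigma_w)$ at $w \in W$ by (\ref{local}). At the other places of $\Sigma$ it is zero because $a'$ and $b$ are unramified.

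Finally, $\sigma_\ell \in \theta\UU$ and $I_\ell \subseteq \UU$. So $b$ vanishes on $G_\ell$, and $f$ restricts to an unramified homomorphism on $G_\ell$ with $f(\sigma_\ell) = f(\theta)$. By (\ref{local}), $\inv_\ell\omega = -f(\theta)$. The formula follows because the invariants sum to zero. \qed

\section{The Proof of Theorem \ref{matrix}}
\noindent
Put $\nu = N(p-1)$. Then $\pi^\nu R = 0$, and $\pi^iR/\pi^{i+1}R \cong \Rb$ for $i < \nu$.

\subsection{Two lemmas}
A matrix in $\Mat_r(R)$ has \textbf{rank at most} $m$ if it is the product of an $r \times m$ matrix and an $m \times r$ matrix. Write $B \approx B'$ if $B - B'$ has bounded rank. This relation is compatible with sums, products and $*$, and we shall use it only a bounded number of times in succession. If $B \approx B'$, then $B$ and $B'$ agree on a subgroup of bounded index in $T^r$, so
\[ \#\ker(B \mid T^r) \asymp \#\ker(B' \mid T^r). \]
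Write $B = O(\pi^i)$ if $B \approx \pi^iB_1$ for some matrix $B_1$.

\begin{lemma}\label{lin}
a) Let $\ZZ \subseteq R^r$ be a subgroup of bounded index. There is a matrix $J \approx 1$ whose columns lie in $\ZZ$. Consequently, if $B\ZZ = 0$ then $B \approx 0$, and if $y^*By' \in \pi^iR$ for all $y,y' \in \ZZ$ then $B = O(\pi^i)$.

\noindent
b) Let $1 \leq i < \nu$. If $B \approx B^*$ and $B = O(\pi^i)$, there is $\Xi \in \Mat_r(R)$ such that
\[ B + \pi\bigl(\pi^{i-1}\Xi - (\pi^{i-1}\Xi)^*\bigr) = O(\pi^{i+1}). \]
\end{lemma}
\noindent
Proof: a) In each coset of $\ZZ$ which contains standard basis vectors, select one of them. Let $J$ send each basis vector to its difference with the selected vector of its coset. Then $1-J$ has rank at most the index of $\ZZ$. The consequences follow from $B \approx BJ \approx J^*BJ$.

b) Let $B \approx \pi^iB_1$. The kernel of $\pi^iB_1 - (\pi^iB_1)^*$ has bounded index in $R^r$. Take $J$ for this kernel and replace $B_1$ by $J^*B_1J$. Now $\pi^iB_1$ is hermitian. Since $\pi^* = -\zeta^{-1}\pi$, the reduction $\bar B$ of $B_1$ modulo $\pi$ satisfies $\bar B = (-1)^i\bar B^*$.

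Define $\bar E$ by $\bar E_{jk} = \bar B_{jj}$ if $\bar B_{jj} = \bar B_{kk}$, and $\bar E_{jk} = 0$ otherwise. This matrix has the same symmetry and the same diagonal as $\bar B$, and it lifts to a matrix over $R$ of rank at most $\#\Rb$. Let $\Xi$ lift the strictly lower triangular part of $\bar E - \bar B$. Then $\bar B + \bar\Xi + (-1)^i\bar\Xi^* = \bar E$, which gives the result. \qed
\\ \\
A \textbf{word} is a finite sequence $u = (e_1,\ldots,e_m)$ of elements of $\F_p$. For a sequence $\alpha = (\alpha_1,\ldots,\alpha_k)$ of positive integers put
\[ m_\alpha(u) = \sum_{j_1<\cdots<j_k} (\zeta^{e_{j_1}}-1)^{\alpha_1}\cdots(\zeta^{e_{j_k}}-1)^{\alpha_k} \in \OO/p^N. \]
This vanishes if $\sum\alpha_j \geq \nu$. Let $\mathcal A$ be the ring of polynomials over $\OO/p^N$ in noncommuting variables $U_1,U_2,\ldots$, where $U_j$ has weight $j$, modulo the monomials of weight at least $\nu$. It is a finite ring. Put
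\[ \mathbf m(u) = 1 + \sum_{\alpha \neq \emptyset} m_\alpha(u)\,U_{\alpha_1}\cdots U_{\alpha_k} \in \mathcal A^\times. \]
Then $\mathbf m(u) = g(\zeta^{e_1})\cdots g(\zeta^{e_m})$, where $g(t) = 1 + \sum_j (t-1)^jU_j$ is a unit of $\mathcal A[t]$. So $\mathbf m$ turns concatenation into multiplication, and it is unchanged by inserting zeros.

\begin{lemma}\label{prouhet}
For each $i \geq 1$ there are words $u_i$ and $u_i'$ such that
\[ \mathbf m(u_i) \equiv \mathbf m(u_i') \equiv 1 \pmod{\pi^i}, \qquad \mathbf m(u_iu_i') = 1, \qquad m_{(1)}(u_i) = \pi^i. \]
\end{lemma}
\noindent
Proof: The values of $\mathbf m$ form a submonoid of the finite group $\mathcal A^\times$, hence a subgroup. Put $g_0 = g$ and $g_{i+1}(t) = g_i(\zeta t)g_i(t)^{-1}$. By induction every $g_i(\zeta^e)$ lies in this subgroup. If $g_i \equiv 1 \pmod{\pi^i}$, then $g_i(\zeta t) \equiv g_i(t) \pmod{\pi^{i+1}}$. So $g_i \equiv 1 \pmod{\pi^i}$ for all $i$. The coefficient of $U_1$ in $g_i$ is $t-1$ for $i=0$, and hence $\pi^it$ for $i \geq 1$. Choose words with $\mathbf m(u_i) = g_i(1)$ and $\mathbf m(u_i') = g_i(1)^{-1}$. \qed
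\\ \\
Fix such words for $1 \leq i \leq \nu-2$, and let $\lambda$ be the sum of their lengths. It depends only on $p$ and $N$.

Let $X$ be a finite ordered set. A \textbf{polynomial on} $X$ is a polynomial in commuting variables $z_\ell$ $(\ell \in X)$ with coefficients in $\Mat_r(R)$, modulo the monomials of degree at least $\nu$. We evaluate it at $e \in \F_p^X$ by putting $z_\ell = \zeta^{e_\ell}-1$. It is \textbf{quasi-symmetric} on $X' \subseteq X$ if, for each $\alpha$, the coefficient $v_\alpha$ of $z_{\ell_1}^{\alpha_1}\cdots z_{\ell_k}^{\alpha_k}$ is the same for all $\ell_1<\cdots<\ell_k$ in $X'$. In that case its value at a vector $e$ supported on $X'$ is
\begin{equation}\label{qs}
v_\emptyset + \sum_{\alpha \neq \emptyset} m_\alpha(e)v_\alpha,
\end{equation}
where $e$ is read as a word. For each $k<\nu$, colour the $k$-element subsets of $X$ by their lists of coefficients. Ramsey's theorem then shows that, if $\#X$ is large enough in terms of $m$, $r$ and $R$, every polynomial on $X$ is quasi-symmetric on some subset of size $m$.

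\subsection{The auxiliary places}
Let $Q$, $W$, $\ell_0$ and $\chi_0$ be as in Section 3.2. Using Lemma \ref{char} repeatedly with $Q' = \emptyset$, choose a large finite ordered set $X$ of new split places, and characters $\xi_\ell: G_K \ra \langle\zeta\rangle$ for $\ell \in X$. Here $\xi_\ell$ is ramified only at $\ell$, is trivial on $G_v$ for $v \in S \cup Q \cup W$, and has $\xi_\ell(\tau_\ell) = \zeta$. For $e \in \F_p^X$ put
\[ \chi_e = \chi_0\prod_{\ell \in X}\xi_\ell^{e_\ell}, \qquad Y_e = \{\ell_0\} \cup \{\ell \in X : e_\ell \neq 0\}. \]
The module $R^{\chi_e}$ is admissible for $Y_e$. The homomorphism
\[ G_K \ra \Delta = G \times \langle\zeta\rangle \times \langle\zeta\rangle^X, \qquad g \mapsto (\bar g,\chi_0(g),(\xi_\ell(g))_\ell) \]
is surjective, as one sees from the images of $\tau_{q_0}$ and the $\tau_\ell$. The element $(\bar g,\zeta^k,(\zeta^{k_\ell})_\ell)$ acts on $R^{\chi_e}$ as
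\begin{equation}\label{mono}
\bar g\,\zeta^k\prod_\ell(1+z_\ell)^{k_\ell}.
\end{equation}
So Lemma \ref{fox}, applied with $Y = X \cup \{\ell_0\}$, gives a polynomial $P$ on $X$ such that
\begin{equation}\label{P}
x(a) = P(e)\,y(a) \qquad \text{for all } a \in Z(R^{\chi_e},Y_e).
\end{equation}
Lemma \ref{fox} also applies to $b_1,\ldots,b_r$. These have $x(b_i) = 0$, and the $y(b_i)$ are the standard basis of $\Rb^r$. Hence $P(0) \equiv 0 \pmod\pi$.

For $a,b \in Z(R^{\chi_0},Y_0)$, the only nonzero invariants of $a \cup b$ are at $W$, by Lemma \ref{count}b). Summing them gives
\begin{equation}\label{herm}
x(a)^*y(b) - y(a)^*x(b) = 0.
\end{equation}
By Lemmas \ref{count}c) and \ref{lin}a), $P(0) \approx P(0)^*$. Lemma \ref{lin}b) with $i=1$ now gives a matrix $\Phi_0$ such that
\begin{equation}\label{start}
P(0) - M + \pi(\Phi_0 - \Phi_0^*) = O(\pi^2).
\end{equation}

Choose $\mu$ such that every polynomial on an ordered set of size $\mu$ is quasi-symmetric on a subset of size $\lambda$. If the original set $X$ was large enough, we may replace it by a subset, setting the other variables to zero, so that the following hold.
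\begin{itemize}
\item The polynomial $P$ is quasi-symmetric on $X$.
\item The set $X$ is a disjoint union of intervals $X_{i,\Xi}$ and $X_i'$ of size $\mu$, indexed by $1 \leq i \leq \nu-2$ and $\Xi \in \Mat_r(R)$. Every $X_{i,\Xi}$ precedes $X_i'$, and $X_i'$ precedes all the intervals of index $i+1$.
\end{itemize}
Define a linear polynomial on $X$ by
\[ \Phi = \Phi_0 + \sum_{i,\Xi}\ \Xi\sum_{\ell \in X_{i,\Xi}} z_\ell. \]
Let $E_{ij}$ be the matrix units. Since $G_K \ra \Delta$ is surjective and $p^NR = 0$, formula (\ref{mono}) shows that there is a finite list of triples $(i_k,j_k,\delta_k)$, with $\delta_k \in G_K$, such that
\[ \Phi(e) = \sum_k \chi_e(\delta_k)\bar\delta_k\,E_{i_kj_k} \qquad \text{for all } e. \]
Put $g_k = \sigma_{w_{i_k}}$ and $h_k = \delta_k\sigma_{w_{j_k}}\delta_k^{-1}$. A cocycle $a$ with values in $R^{\chi_e}$ has $a(g_k) = y(a)_{i_k}$ and $a(h_k) = \chi_e(\delta_k)\bar\delta_k\,y(a)_{j_k}$. So for two such cocycles,
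\begin{equation}\label{comm}
\sum_k\bigl(a(h_k)^*b(g_k) - a(g_k)^*b(h_k)\bigr) = y(a)^*\bigl(\Phi(e)^* - \Phi(e)\bigr)y(b).
\end{equation}

Apply Proposition \ref{var} to these pairs, with $\Sigma = S \cup Q \cup W \cup X \cup \{\ell_0\}$, and to all tests of the following two kinds:
\begin{itemize}
\item $T = R^{\chi_e} \oplus R^{\chi_0}$ and $Y = Y_e$ for some $e \in \F_p^X$, with the pairing $(u,u_0)\cdot(u',u_0') = u^*u' - u_0^*u_0'$;
\item $T = \Rb$ and $Y = Y_0$, with the pairing $u^*u'$.
\end{itemize}
There are finitely many such tests, by Lemma \ref{count}c). We obtain a place $\ell_1$ and a homomorphism $\psi$. Put
\[ \chi_e' = \chi_e\zeta^\psi, \qquad Y_e' = Y_e \cup \{\ell_1\}. \]
The character of Theorem \ref{matrix} will be one of the $\chi_e'$.

Apply Lemma \ref{fox} again, with $Y = X \cup \{\ell_0,\ell_1\}$ and with the image of $G_K$ in $\Delta \times \Z/p^N\Z$ as the finite quotient. In the resulting matrix, replace elements of $\Delta$ by (\ref{mono}), and replace the class of $m$ in $\Z/p^N\Z$, where $0 \leq m < p^N$, by $(1+t)^m$. This gives a matrix
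\[ D_0 + tD_1 + t^2D_2 + \cdots \]
with finitely many terms, in which the $D_j$ are polynomials on $X$.

Specializing $t$ to $\pi$, we find for every finite $R$-module $T$ that
\begin{equation}\label{Me}
x(a) = M(e)\,y(a) \qquad \text{for all } a \in Z(T^{\chi_e'},Y_e'),
\end{equation}
where
\[ M(e) = D_0(e) + \pi D_1(e) + \pi^2\Psi(e), \qquad \Psi = D_2 + \pi D_3 + \cdots. \]
Specializing $t$ to $\eps$, we find that
\begin{equation}\label{dual}
x(a) = D_0(e)\,y(a), \qquad x(a') = D_1(e)\,y(a)
\end{equation}
whenever $a+\eps a' \in Z(R^{\chi_e}[\eps],Y')$ has $y(a') = 0$, and $Y_e' \subseteq Y' \subseteq X \cup \{\ell_0,\ell_1\}$.

We know nothing about the polynomial $\Psi$, but we can determine $D_0$ and $D_1$ where we need them. Call $e$ \textbf{balanced} if it has at most $\lambda$ nonzero coordinates and $P(e) = P(0)$.

\begin{prop}\label{expand}
Let $E = D_1(0) - \Phi_0 + \Phi_0^*$. Then $E = O(\pi)$, and for every balanced $e$,
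\[ M(e)^* \approx M(e) \approx P(0) + \pi\bigl(E + \Phi(e) - \Phi(e)^*\bigr) + \pi^2\Psi(e). \]
\end{prop}
\noindent
Proof: We have $\#Y_e' \leq \lambda+2$. Equation (\ref{herm}) holds for $a,b \in Z(R^{\chi_e'},Y_e')$, for the same reason as before. So $M(e)^* \approx M(e)$ by Lemmas \ref{count}c) and \ref{lin}a).

Let $\ZZ$ be the group of $y \in R^r$ for which there exist
\[ a_e + \eps a_e' \in Z(R^{\chi_e}[\eps],Y_e'), \qquad a_0 + \eps a_0' \in Z(R^{\chi_0}[\eps],Y_e') \]
with $y(a_e) = y(a_0) = y$ and $y(a_e') = y(a_0') = 0$. It has bounded index, by Lemma \ref{count}c). The cocycles $a_e$ and $a_0$ vanish at $\tau_{\ell_1}$, so they are unramified at $\ell_1$. Thus $a_e \in Z(R^{\chi_e},Y_e)$ and $a_0 \in Z(R^{\chi_0},Y_e) \subseteq Z(R^{\chi_0},Y_0)$. By (\ref{P}) and (\ref{dual}),
\[ D_0(e)y = x(a_e) = P(e)y = P(0)y = x(a_0). \]
Hence $D_0(e) \approx P(0)$. We also see that $a_e$ and $a_0$ agree on $G_w$ for every $w \in W$.

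Take a second vector $\tilde y \in \ZZ$, with corresponding cocycles $\tilde a_e$ and $\tilde a_0$. By the last observation, the cocycles $(a_e,a_0)$ and $(\tilde a_e,\tilde a_0)$ form a test of the first kind. Proposition \ref{var}, with (\ref{comm}) and (\ref{dual}), gives
\[ y^*\bigl(D_1(e) - D_1(0)\bigr)^*\tilde y = y^*\bigl(\Phi(e)^* - \Phi(e) - \Phi_0^* + \Phi_0\bigr)\tilde y. \]
By Lemma \ref{lin}a), $D_1(e) \approx E + \Phi(e) - \Phi(e)^*$. This proves the formula for $M(e)$.

Finally take $e=0$. Since $P(0) \equiv 0 \pmod\pi$, the reductions of $a_0$ and $\tilde a_0$ modulo $\pi$ are unramified at $W$. They therefore form a test of the second kind. Proposition \ref{var} gives $y^*E^*\tilde y \equiv 0 \pmod\pi$ for all $y,\tilde y \in \ZZ$, so $E = O(\pi)$. \qed

\subsection{Successive approximation}
\begin{prop}\label{approx}
There is a balanced $e$ such that $M(e) \approx M$.
\end{prop}
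\noindent
Proof: Put
\[ B(e) = P(0) - M + \pi\bigl(E + \Phi(e) - \Phi(e)^*\bigr) + \pi^2\Psi(e). \]
For balanced $e$, Proposition \ref{expand} gives $B(e) \approx M(e) - M$ and $B(e) \approx B(e)^*$. For $1 \leq i \leq \nu-1$ we construct $e^{(i)} \in \F_p^X$ such that:
\begin{itemize}
\item $e^{(i)}$ is supported on the intervals of index less than $i$, and is the word $u_1u_1'\cdots u_{i-1}u_{i-1}'$ with zeros inserted;
\item $B(e^{(i)}) = O(\pi^{i+1})$.
\end{itemize}
The first condition gives $\mathbf m(e^{(i)}) = 1$. As $P$ is quasi-symmetric on $X$, (\ref{qs}) then shows that $e^{(i)}$ is balanced.

By (\ref{start}) and $E = O(\pi)$, we may take $e^{(1)} = 0$. Suppose that $e^{(i)}$ has been found, with $i \leq \nu-2$. Lemma \ref{lin}b) gives a matrix $\Xi$ such that
\[ B(e^{(i)}) + \pi\bigl(\pi^i\Xi - (\pi^i\Xi)^*\bigr) = O(\pi^{i+2}). \]
Regard $\Psi$ as a polynomial on $X_{i,\Xi}$, with the other variables fixed at their values for $e^{(i)}$. It is quasi-symmetric on a subset of size $\lambda$. Write the word $u_i$ in coordinates belonging to this subset. By (\ref{qs}) and Lemma \ref{prouhet}, the value of $\Psi$ changes by a multiple of $\pi^i$. With these new values fixed, regard $\Psi$ as a polynomial on $X_i'$, and write $u_i'$ there in the same way. Call the resulting vector $e^{(i+1)}$. It satisfies the first condition, and
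\[ \Psi(e^{(i+1)}) \equiv \Psi(e^{(i)}) \pmod{\pi^i}, \qquad \Phi(e^{(i+1)}) = \Phi(e^{(i)}) + \pi^i\Xi. \]
The second equation holds because $m_{(1)}(u_i) = \pi^i$ and $\Phi$ does not involve the variables of $X_i'$. Therefore $B(e^{(i+1)}) = O(\pi^{i+2})$.

There are $\nu-2$ steps, and the rank bound at each step depends only on $R$ and on earlier rank bounds. In particular it does not depend on $r$ or on $\#X$. Since $\pi^\nu R = 0$, the vector $e = e^{(\nu-1)}$ has $M(e) \approx M$. \qed

\subsection{End of the proof}
Take $e$ from Proposition \ref{approx}, and put $\chi = \chi_e'$ and $Y = Y_e'$. Then $\chi$ is trivial at $S$, and $\Ram\chi = Q \cup Y$ consists of split places. Since $Q$ can be chosen outside any finite set, we obtain infinitely many characters in this way.

Let $T$ be a finite $R$-module. The cocycles representing elements of $\Hrel(T^\chi)$ are exactly the cocycles $a: \GG(Y) \ra T^\chi$ with $x(a) = 0$. The group of coboundaries has bounded order. Because $\#Y$ is bounded, the conditions defining $Z^+$ cut out a subgroup of bounded index. With Lemma \ref{count}a), this gives
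\begin{align*}
\#\Hrel(T^\chi) &\asymp \#\{a \in Z^+(T^\chi,Y) : x(a) = 0\}, \\
\#\Htr(T^\chi) &\asymp \#\{a \in Z(T^\chi,Y) : x(a) = 0\}.
\end{align*}
By (\ref{Me}) and Lemma \ref{count}c), the map $y$ identifies the last group with a subgroup of bounded index in $\ker(M(e) \mid T^r)$. As $M(e) \approx M$, the formula for $\Htr$ follows.

For $\Hrel$, consider the map
\[ a \mapsto \bigl(x(a),\ y(a),\ (a(\sigma_{q_j}))_{j>r}\bigr) \]
on $Z^+(T^\chi,Y)$. It is injective by Lemma \ref{gen}a). By Lemma \ref{count}a) we have $\pi a \in Z(T^\chi,Y)$, so the image lies in
\[ \mathcal K = \{(x,y,t) \in T^r \times T^r \times T[\pi]^s : \pi(x - M(e)y) = 0\}. \]
This group has order $(\#T)^r(\#T[\pi])^{r+s}$, so the image has bounded index in it by Lemma \ref{count}c). Intersecting with the subgroup $x=0$ gives
\[ \#\Hrel(T^\chi) \asymp \#\ker(\pi M(e) \mid T^r)\cdot(\#T[\pi])^s. \]
As $\pi M(e) \approx \pi M$, this completes the proof of Theorem \ref{matrix}. \qed

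\section{Concluding remarks}
\noindent
I. The complement $H'$ cannot be dropped from Theorem \ref{main}. For an elliptic curve, a finite group $\Sha[p^\infty]$ has square order \cite{Cassels}, whereas $H$ is arbitrary. We do not know whether $C$ can be taken independent of $k$. The number of auxiliary places in our construction grows with $k$.
\\ \\
II. The strongest statement one could hope for is that every finite abelian group embeds in $\Sha(A/L)$ for some $L/K$ of any prescribed degree $d \geq 2$. Corollary \ref{nilp} gives this for number fields when every prime dividing the order of the group divides $d$. We have not proved it in any other case.

There is a definite obstacle to lowering the degree below $p$. Let $K$ be a number field and suppose, as in \cite{Clark}, that $A[p] \subseteq A(K)$. The classes in $\Sel_p(A/L)$ which are trivial at the places over $S$ lie in $\Hom(\Cl(L),A[p])$. Hence
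\[ \dim_{\F_p}\Sha(A/L)[p] \leq 2\dim A\cdot\dim_{\F_p}\Cl(L)[p] + O([L:K]), \]
with an implied constant depending on $A/K$ and $p$. So unboundedness of $\Sha(A/L)[p]$ in some degree $d<p$ would imply unboundedness of the $p$-rank of the class group in extensions of $K$ of degree $d$. To our knowledge the latter is open, already for $d=2$ and $p=3$.
\\ \\
III. Let $A$ be an elliptic curve over $\Q$ in Theorem \ref{main}b). We see that every finite abelian $p$-group is a direct summand of the Shafarevich-Tate group of an abelian variety over $\Q$ of dimension $p-1$.
\\ \\
IV. The first comparison in (\ref{compare}) works equally well with $\Z/p^j\Z$ in place of $A[p^j]$. For a number field $K$ it gives $\#\Hom(\Cl(L),\Z/p^j\Z) \asymp \#\Hrel((\OO/p^j)^\chi)$. The argument of Section 2 then shows that every finite abelian group $H$ killed by $p^k$ satisfies $\Cl(L)[p^\infty] \cong H \oplus H'$ for infinitely many cyclic $L/K$ of degree $p$, with $\dim_{\F_p}H'[p]$ bounded in terms of $K$, $p$ and $k$. This includes the fields containing $\mu_{2p}$, which are excluded from the distribution theorem for class groups in \cite{Smith2}.
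\\ \\
V. The case $p = \operatorname{char}K$ is not covered. There the groups $\GG_\Sigma$ are not finitely generated, the ramification of $\chi$ is wild, and $A[p]$ is not \'etale, so the coordinates of Section 3 are not available.

\end{document}
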